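# Universality of Power-of-$d$ Load Balancing on Bounded-Degree Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ exponential servers located at the vertices of a graph. Tasks appear at every vertex at rate $\lambda=1-\varepsilon$, and each must be sent at once to one of $d$ candidates: its own vertex and $d-1$ random neighbors. On the complete graph, $d$ choices reduce the heavy-traffic mean queue length from $1/\varepsilon$ to about $\log_d(1/\varepsilon)$. Existing universality theorems transfer the performance of the complete graph to sparser graphs only if the degrees diverge.

We prove that neither large degrees nor expansion is needed for this heavy-traffic gain. Every connected vertex-transitive graph of bounded degree and diameter at most $cN/\log^2N$ admits a policy with mean queue length at most $\log_d(1/\varepsilon)+C$, uniformly in $N$ and $\varepsilon\ge 1/N$. No policy does better than $\log_d(1/\varepsilon)-4$, even on the complete graph. In particular, choosing between two adjacent servers of a two-dimensional torus is as good as the classical power of two choices, up to an additive constant. The diameter condition is sharp up to one logarithm: if the diameter is much larger than $N/\log N$, every policy incurs an unbounded excess.

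## 1 Introduction

In this paper we determine, up to an additive constant, the smallest mean queue length that can be achieved with $d$ local choices on a large class of sparse networks.

The benchmark is the JSQ($d$) scheme on a clique, in which a task joins the shortest of $d$ queues sampled from the whole system. By Mitzenmacher [11] and Vvedenskaya, Dobrushin and Karpelevich [21], its stationary mean queue length converges as $N\to\infty$ to
$$\sum_{i\ge1}\lambda^{(d^i-1)/(d-1)}=\log_d(1/\varepsilon)+O(1).$$
Data locality often confines a task to a few nearby servers, and it is then natural to ask which topologies retain this performance.

The question is the subject of Chapters 8 and 9 of Mukherjee's thesis [12], which are based on [13] and [3]. There the scaling limits of the clique are recovered under connectivity or regularity conditions that force the degrees to diverge. Rutten and Mukherjee [17] obtained steady-state results for spatial graphs, again with diverging degrees and with the load bounded away from one.

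For bounded degrees the mean-field approximation breaks down, and the queue length distribution depends on the topology. See Turner [20], Gast [6], and the lower bounds of Goldsztajn and Ferragut [8]. Spatial networks pose a further difficulty in heavy traffic. A large region can export only a vanishing fraction of its tasks, so imbalances build up on all length scales.

The closest earlier results concern balls and bins on graphs. Peres, Talwar and Wieder [16] bounded the gap of the greedy rule in terms of edge expansion. Bansal and Feldheim [2] used multi-scale flows to obtain a polylogarithmic gap on all connected regular graphs of bounded degree. Okechukwu has recently proved lower bounds for local rules on cycles and tori [14], and sharper bounds for optimal strategies [15]. These works address the order of magnitude of the gap in a model without departures. An additive bound on the queue length requires the exact exponential rate at which a single server falls behind.

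We show that the optimal mean queue length is universal: it equals $\log_d(1/\varepsilon)+O(1)$ on every bounded-degree vertex-transitive network that is not close to a ring. The policy that attains this value is not JSQ. It applies JSQ to virtual queues, and diverts a small fraction of the tasks in order to move load over long distances.

The paper is organized as follows. Section 2 contains the model and the results, and Section 3 specifies the policy. Sections 4–6 analyze its three components, and Section 7 completes the upper bound. The lower bounds are proved in Section 8. Section 9 lists what remains open.

**Notation.** Logarithms without a base are natural. For a vector $x$ we write $x_A=|A|^{-1}\sum_{u\in A}x_u$, and $\bar x$ is the average over all servers. The increment of a process $Y$ over $(s,t]$ is $Y(s,t)$, and $\mathcal G$ denotes a generator. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on the degree and may change from line to line.

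## 2 Model description and main results

Let $G=(V,E)$ be a connected vertex-transitive graph with $N$ vertices, degree $\Delta\ge2$ and diameter $D$. Fix $2\le d\le\Delta+1$. Each vertex is a single-server queue with an infinite buffer and unit-mean exponential service times.

Tasks appear at the vertices as independent Poisson processes of rate $\lambda=1-\varepsilon\in(0,1)$. The *candidates* of a task are its vertex and $d-1$ neighbors sampled uniformly without replacement. This is the sampling rule of [12, Chapter 9], and $d=\Delta+1$ gives that of [12, Chapter 8].

A *policy* assigns every task, immediately and irrevocably, to one of its candidates. It may use the whole past and external randomness. Let $Q_u(t)$ be the number of tasks at server $u$, with $Q(0)=0$, and define
$$\mathcal Q(G,\lambda)=\inf_{\text{policies}}\ \liminf_{T\to\infty}\frac1T\int_0^T\mathbb E\,\bar Q(t)\,dt .$$

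We first record an elementary bound, which also applies to the clique.

**Proposition 2.1** (Universal lower bound). *For all $G$ and $\lambda$, we have $\mathcal Q(G,\lambda)\ge\log_d(1/\varepsilon)-4$.*

Our main result is that bounded-degree networks attain this bound up to a constant.

**Theorem 2.2** (Universality at bounded degree). *For every $\Delta$ there are $c_0,C>0$ with the following property. If $D\le c_0N/\log^2N$, then for every $\lambda\in(0,1)$ there is a policy such that*
$$\sup_{t\ge0}\mathbb E\,\bar Q(t)\le\log_d\frac1\varepsilon+C+\frac{C}{N\varepsilon}.$$
*Consequently $|\mathcal Q(G,\lambda)-\log_d(1/\varepsilon)|$ is bounded by a constant depending only on $\Delta$ whenever $\varepsilon\ge1/N$.*

A term of order $1/(N\varepsilon)$ is unavoidable, because a single pooled server of rate $N$ already holds $\lambda/\varepsilon$ tasks on average. This term is bounded at fixed load, in the Halfin–Whitt regime, and in the non-degenerate slowdown regime.

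The theorem covers all large tori $\mathbb Z_n^k$ with fixed $k\ge2$. On these graphs the mean queue length under our policy exceeds that under JSQ($d$) on the clique by at most a constant, in all the regimes just mentioned. The next theorem shows that some condition on the diameter is needed.

**Theorem 2.3** (Nearly necessary condition). *For every $\Delta$ there are $c,C>0$ such that*
$$\mathcal Q\Big(G,1-\frac1N\Big)\ge\log_dN+c\,\frac{D\log N}{N}-C .$$

Thus universality holds if $D\ll N/\log^2N$ and fails if $D\gg N/\log N$. On the ring even the leading constant is larger.

### Proof strategy

The factor $1/\log d$ comes from a single server that falls behind. If it receives every task for which it is a candidate, it falls $k$ behind at a rate proportional to $d^{-k}$. Withholding any fixed fraction of these tasks would change the leading constant. We must therefore give such a server full priority, and also make every other way of falling behind exponentially less likely. The policy has three components.

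1. *Virtual queues* are balanced by JSQ and slowly leak their surplus or deficit. Two servers that share tasks are then much less likely to be far behind together than one is alone.
2. *A cascade of buffers* spreads the leaked mass over balls of radius $2^k$, for increasing $k$.
3. *Debts* record the flows that the cascade calls for. They are repaid with a small share of the tasks.

Each component is unaffected by the later ones. The first two preserve order and mass, and we derive a concentration inequality from these two properties alone.

Multi-scale flows are the central idea of [2]. Following a fractional flow by means of accumulated errors on edges is familiar from discrete diffusion schemes [1, 5].

## 3 Policy specification

### 3.1 Geometric preliminaries

List the candidates of each task in uniformly random order as $a=(a_1,\dots,a_d)$, and let $\lambda r(a)$ be the arrival rate of the list $a$. For every $u$,
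$$\sum_{a\ni u}r(a)=d,\qquad \sum_{a:\,a_1=u}r(a)=1 .$$
Call two distinct servers *partners* if they can occur in the same list. Neighbors are partners, and each server has at most $\Delta^2$ partners. For partners $u,v$,
$$\sum_{a:\,(a_1,a_2)=(u,v)}r(a)\ge r_0:=\Big[d(d-1)\tbinom{\Delta}{d-1}\Big]^{-1}.$$

Put $\partial A=\sum_{a\cap A\neq\emptyset}r(a)-|A|$. This is the sum over $v\notin A$ of the probability that a task appearing at $v$ has a candidate in $A$. Let $\operatorname{vol}(n)$ be the size of a ball of radius $n$, and let $W=N/D$.

**Lemma 3.1.**

*(i) There is an absolute constant $\kappa\in(0,1]$ such that $\operatorname{vol}(n)\ge\kappa n\min(n,W)$ for $1\le n\le D$.*

*(ii) There is $\theta^*>\log d$, depending only on $d$ and $\Delta$, such that $2\le|A|<N/(\Delta+1)$ implies $\partial A\ge1$ and $|A|\log(1+\partial A/|A|)\ge\theta^*$.*

*Proof.* (i) Tessera and Tointon [19, Corollary 1.5] give an absolute constant $C_*\ge1$ with the following property. If $n\ge C_*$ and $\operatorname{vol}(n)\le n^2/C_*$, then $\operatorname{vol}(n')\le C_*(n'/n)\operatorname{vol}(n)$ for all $n'\ge n$. In that case take $n'=D$. Otherwise $\operatorname{vol}(n)\ge n^2/C_*$, since $\operatorname{vol}(n)\ge n$.

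(ii) A connected vertex-transitive graph has edge connectivity $\Delta$ and vertex connectivity at least $2(\Delta+1)/3$ [7, Sections 3.3 and 3.4]. A vertex with $i\ge1$ neighbors in $A$ samples one of them with probability at least $\max(i,d-1)/\Delta$. Hence $\partial A\ge1$.

Let $n$ be the number of vertices outside $A$ that have a neighbor in $A$. These vertices separate $A$ from a nonempty remainder. Thus $n\ge2(\Delta+1)/3$, and $\partial A\ge(d-1)n/\Delta$. Since $(1+y/j)^j$ increases in $j$ and $y$, the following cases suffice.

- If $d=2$, use $\partial A\ge1$ and $(3/2)^2>2$.
- If $d\ge4$, use $\partial A\ge\frac23(d-1)(1+1/\Delta)$ and $((d+2)/3)^2\ge d$.
- If $d=3$ and $|A|\ge3$, use $\partial A\ge4/3$ and $(13/9)^3>3$.
- If $d=3$ and $|A|=2$, then $n\ge\max\{\Delta-1,2(\Delta+1)/3\}\ge4\Delta/5$. So $\partial A\ge8/5$, and $(9/5)^2>3$. ∎

### 3.2 The policy

The parameters are $\beta\in(0,\frac12]$ and positive integers $K$ and $k_0$. Let $k_1$ be the least integer with $2^{k_1}\ge D$. Our graphs will be large enough that $k_1>k_0$. Set
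$$\sigma_k=\min(2^k,W)^{-1/2},\qquad \rho_k=2^{-k}\sigma_k,\qquad \gamma=\rho_{k_0-1},\qquad S=\sum_{k=k_0-1}^{k_1-1}\sigma_k .$$

Service at each server is driven by a unit-rate Poisson process of *ticks*. The policy simulates the ticks of idle servers. It also generates *dummy* tasks with list $a$ at rate $\varepsilon r(a)$. Dummy tasks are treated exactly like real ones, except that they never join a real queue. Each task is independently labeled *control* with probability $\beta$, and *regular* otherwise.

**Virtual queues.** The vector $\eta\in\mathbb Z^V$ changes at three kinds of events.

- A regular task adds one to the smallest coordinate of $\eta$ in its list, with ties going to the earliest entry. A control task adds one to $\eta_{a_1}$.
- A tick at $u$ subtracts one from $\eta_u$.
- A *leak* at $u$ occurs at rate $\gamma$. It transfers the amount $\operatorname{sgn}\eta_u\in\{-1,0,1\}$ from $\eta_u$ to a cumulative output $O_{k_0-1}(u)$.

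**Cascade.** For $k_0\le k\le k_1$, let $I_k(u)$ be the average of $O_{k-1}$ over the ball of radius $2^k$ around $u$. For $k_0\le k<k_1$, the buffer $m_k(u)\in\mathbb R$ and the output $O_k(u)$ obey
$$dm_k(u)=dI_k(u)-dO_k(u),\qquad dO_k(u)=\rho_k\operatorname{clip}\big(m_k(u)/\sigma_k\big)\,dt,\tag{1}$$
where $\operatorname{clip}$ is the projection onto $[-1,1]$. The last input $H=I_{k_1}(u)$ does not depend on $u$.

**Debts.** Each ordered pair of partners has a debt $b_{uv}\ge0$, initially zero. The averaging above moves the output $O_{k-1}(w)$ from $w$ to a uniform point of its ball, and we route it along a uniformly chosen shortest path. Let $\pi_k(w;u,v)$ be the probability that this path uses the directed edge $(u,v)$. The debt $b_{uv}$ increases by
$$\sum_{k=k_0}^{k_1}\sum_w\Big[\pi_k(w;u,v)\,(dO_{k-1}(w))^++\pi_k(w;v,u)\,(dO_{k-1}(w))^-\Big].\tag{2}$$

**Assignment.** Let $g_u=\min_v\eta_v-\eta_u$, where $v$ ranges over the partners of $u$. Call $u$ *exposed* if $g_u\ge K$. A list contains at most one exposed server.

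A regular task goes to the server whose virtual queue it increments. A control task is assigned as follows, according to the state just before its arrival.

1. If its list contains an exposed server $w$, it goes to $w$. If $w\ne a_1$, then $b_{wa_1}$ increases by one.
2. Otherwise, if $b_{a_1a_2}\ge1$, it goes to $a_2$ and $b_{a_1a_2}$ decreases by one.
3. Otherwise it goes to $a_1$.

In particular, *an exposed server receives every task for which it is a candidate.* The variables $\eta$ and $m_k$ are initialized from the stationary regime constructed in Section 4.

Define
$$X_u=\eta_u+\sum_{k=k_0}^{k_1-1}m_k(u)+H+\sum_v(b_{uv}-b_{vu}).\tag{3}$$
Each transfer in the cascade is offset in (3) by (2). Each difference between a virtual and an actual assignment is offset by rule 1 or rule 2. Therefore $X_u(s,t)$ is the number of tasks, real or dummy, assigned to $u$ during $(s,t]$, minus the number of ticks at $u$.

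### 3.3 Choice of parameters

Let $d_\beta=(1-\beta)d+\beta$ and $\chi_\beta(w)=e^w-1-d_\beta(1-e^{-w})$. For $\delta>0$ put
$$w_1=\log d-\frac{d-3/2}{d-1}\,\delta,\qquad w_0=\frac{w_1+\log d}{2},\qquad\theta=w_1+\delta>\log d .$$
The function $\chi_0$ is negative on $(0,\log d)$, and it vanishes at $\log d$ with derivative $d-1$. We can therefore fix $\delta\in(0,1)$ so small that, for all sufficiently small $\beta$,
$$\delta<w_1,\quad\theta<(1-\beta)\theta^*,\quad\chi_\beta(w_0)<0,\quad\chi_\beta(w_1)+(d-2)\delta+2\delta^2<0.\tag{4}$$
Set
$$\Theta=(\Delta^2+3)\,\frac{\theta\log d}{\theta-\log d}.$$

The remaining parameters are chosen in the following order.

- First take $\beta$ small enough for (4) and for Proposition 6.1.
- Next take $K$ large and $S$ small enough for Proposition 6.1, with $S\le\min\{\kappa/(24\Theta),r_0/8\}$. This is achieved by choosing $k_0$ large and $c_0$ small, because $D\le c_0N/\log^2N$ implies
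$$S\le5\cdot2^{-k_0/2}+k_1/\sqrt W\le5\cdot2^{-k_0/2}+3\sqrt{c_0}.$$
- Finally assume $N\ge N_0$, where $N_0$ is large in terms of all previous choices.

Then $W\ge2^{k_0}$, so $\gamma\le S$ is a constant depending only on $d$ and $\Delta$.

The restriction $N\ge N_0$ is harmless. For $N<N_0$, keeping each task at its own vertex gives a mean queue length of at most $1/\varepsilon\le N_0/(N\varepsilon)$.

## 4 Concentration of the cascade

### 4.1 Monotonicity and concentration

Fix $k_0\le k<k_1$, and let $z=(\eta,m_{k_0},\dots,m_{k-1})$.

**Lemma 4.1.** *Drive two copies $z,z'$ by the same events. If $z(0)\le z'(0)$ coordinatewise, then $z(t)\le z'(t)$ for all $t$, and $O'_{k-1}-O_{k-1}$ is nondecreasing. For arbitrary initial states, $\|z(t)-z'(t)\|_1$ is at most $\|z(0)-z'(0)\|_1$. The same bound holds for the total variation of $O'_{k-1}-O_{k-1}$ on $[0,\infty)$, summed over servers.*

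*Proof.* Suppose that $\eta\le\eta'$, that $\eta_u=\eta'_u$, and that a regular task selects $u$ under $\eta$. Then it also selects $u$ under $\eta'$. Thus arrivals preserve the order, and so do ticks. Leaks preserve it because $n-\operatorname{sgn}n$ and $\operatorname{sgn}n$ are nondecreasing on $\mathbb Z$. Equation (1) turns ordered input increments into ordered buffers and ordered output increments.

Averaging over balls preserves total mass, since all balls of a given radius have the same size. The sum of all coordinates of $z'-z$ and $O'_{k-1}-O_{k-1}$ is therefore constant. This proves the lemma for ordered initial states. In general, compare both copies with one started from $z(0)\vee z'(0)$, as in Crandall and Tartar [4]. ∎

For each type of event $e$, with rate $\nu_e$, define a *raised* event $e^+$ as follows.

- A raised arrival is the same arrival.
- A raised tick does nothing.
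- A raised leak at $u$ is a leak, followed by adding one to both $\eta_u$ and $O_{k_0-1}(u)$.

The result of $e^+$ dominates both the result of $e$ and the result of doing nothing. Under the law $\mathbb P^{+\alpha}$, let $e$ occur at rate $(1-\alpha)\nu_e$ and $e^+$ at rate $2\alpha\nu_e$.

Define $\mathbb P^{-\alpha}$ symmetrically. A lowered arrival does nothing, a lowered tick is a tick, and a lowered leak subtracts the two extra units. Lemma 4.1 remains true with these additional events.

**Lemma 4.2** (Concentration from monotonicity). *Start from $z(0)=0$. Let either $F=\eta_A(t)$ and $p=2/|A|$, or $F=I_k(u;s,t)$ and $p=2/\operatorname{vol}(2^k)$. If $\omega>0$ and $\alpha=\omega p\le\frac12$, then*
$$\log\mathbb E\,e^{\omega F}\le\omega\,\mathbb E^{+\alpha}F,\qquad\log\mathbb E\,e^{-\omega F}\le-\omega\,\mathbb E^{-\alpha}F .$$

*Proof.* We prove the first inequality; the second is symmetric. The Clark–Ocone formula for Poisson processes [9] represents $F-\mathbb E^{+\alpha}F$ as a sum of stochastic integrals against the $\mathbb P^{+\alpha}$-compensated counting processes. The predictable integrand $\varphi_e(\tau)$ is the conditional expectation, given the past, of the change in $F$ caused by inserting $e$ at time $\tau$.

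By Lemma 4.1, $|\varphi_e|\le p$ and $\varphi_{e^+}\ge\max(\varphi_e,0)$. Using $e^y-1\le y+y^2$ for $|y|\le1$, we obtain
$$e^{\omega\varphi_e}-1\le\omega\varphi_e+\omega\alpha|\varphi_e|\le\omega\big[(1-\alpha)\varphi_e+2\alpha\varphi_{e^+}\big].$$

On $[0,t]$ the original law $\mathbb P$ is absolutely continuous with respect to $\mathbb P^{+\alpha}$, and it has no raised events. Let $\mathcal N_e$ count the events $e$. Then, $\mathbb P$-almost surely,
$$\omega(F-\mathbb E^{+\alpha}F)\le\sum_e\int_0^t\omega\varphi_e\,d\mathcal N_e-\sum_e\int_0^t\nu_e(e^{\omega\varphi_e}-1)\,d\tau .$$
The exponential of the right side has $\mathbb P$-mean one. ∎

### 4.2 Averages of the virtual queues

**Lemma 4.3.** *The chain $\eta$ is ergodic. For every $\omega>0$ there are $J$ and $C$, depending only on $\Delta,\gamma,\omega$, such that $\mathbb E\,e^{\omega|\eta_A(t)|}\le C$ whenever $|A|\ge J$. This holds for all $t$ if $\eta(0)=0$, and also in stationarity.*

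*Proof.* Let $s=\gamma/24$ and $U=\sum_u\cosh(s\eta_u)$. By convexity, a regular arrival increases $U$ by no more than an arrival at a uniform member of its list does on average. Hence arrivals and ticks together contribute at most $2s^2U$ to the drift. Leaks contribute at most $-\gamma s(U/3-N)$.

Passing to $\mathbb P^{\pm\alpha}$ changes the drift by at most $C\alpha sU$, with $C$ independent of $\gamma$. If $\alpha/\gamma$ is small enough, it follows that
$$\mathcal GU\le-\gamma sU/6+\gamma sN .$$
For $\alpha=0$ this proves ergodicity, since the chain is irreducible. It also gives $\mathbb E^{\pm\alpha}U(t)\le6N$, and hence $\mathbb E^{\pm\alpha}|\eta_u(t)|\le6/s$ by transitivity.

Now apply Lemma 4.2 with $\alpha=2\omega/|A|$. The stationary bound follows from Fatou's lemma. ∎

### 4.3 The buffers

**Proposition 4.4.** *The process $(\eta,m_{k_0},\dots,m_{k_1-1})$ has a stationary version in which $\mathbb E\exp(\omega_k|m_k(u)|)\le C_0$ for all $k$ and $u$. Here $\omega_k=\kappa/(24\sigma_k)$, and $C_0$ is an absolute constant. Consequently*
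$$\mathbb E\exp\Big(\Theta\sum_k|m_k(u)|\Big)\le C_0,\qquad\mathbb E\exp\Big(\Theta\sum_k|\bar m_k|\Big)\le C_0.\tag{5}$$

*Proof.* We argue by induction on $k$. Assume that $z=(\eta,m_{k_0},\dots,m_{k-1})$ has a stationary version on the whole time axis, with finite mean. For $k=k_0$ this follows from Lemma 4.3 and its proof. Write $n_k=\operatorname{vol}(2^k)$.

*Step 1: the input.* We claim that in stationarity, for $\ell>0$ and $|\omega|\le n_k/4$,
$$\mathbb E\exp\big(\omega I_k(u;0,\ell)\big)\le\exp(6\omega^2\ell/n_k).\tag{6}$$
Take $\omega>0$ and $\alpha=2\omega/n_k$. Start from zero, and put $F_i=I_k(u;i\ell,(i+1)\ell)$.

Under $\mathbb P^{+\alpha}$, mass enters the system at net rate $2\alpha+4\alpha\gamma\le3\alpha$ per server. The raised system dominates the original one: pair half of the raised events with original events, and the other half with nothing. The original system in turn stays within an integrable $\ell^1$-distance of the stationary one, by Lemma 4.1. Thus the $\mathbb P^{+\alpha}$-mean of the total mass in $z(t)$ is bounded below, uniformly in $t$.

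Conservation of mass and transitivity now give
$$\sum_{i<n}\mathbb E^{+\alpha}F_i\le3\alpha\ell n+O(1)\qquad\text{as }n\to\infty .$$
So $\liminf_i\mathbb E^{+\alpha}F_i\le3\alpha\ell$.

By Lemma 4.1, the difference between $F_i$ and its stationary counterpart tends to zero almost surely. Lemma 4.2 and Fatou's lemma yield (6). The case $\omega<0$ is symmetric.

*Step 2: the buffer.* A buffer drains at rate $\rho_k$ while its absolute value exceeds $\sigma_k$. Hence a solution of (1) started from zero at any time before $t$ satisfies
$$|m_k(u,t)|\le\sigma_k+Y,\qquad Y=\sup_{s\le t}\big(|I_k(u;s,t)|-\rho_k(t-s)\big).$$

Lemma 3.1(i) gives $\omega_k\le\rho_kn_k/24$. With $h=1/(\omega_k\rho_k)$, inequality (6) implies
$$\mathbb E\exp\big(2\omega_k(|I_k(u;t-ih,t)|-\rho_kih)\big)\le2e^{-i},\qquad i\ge0 .$$

Let $\Xi$ be the total variation of $I_k(u)$ over an interval of length $h$. If $k>k_0$, then $\Xi\le\rho_{k-1}h$. If $k=k_0$, then $n_k\Xi$ is at most a Poisson variable with mean $\rho_{k-1}n_kh$. Since $\rho_{k-1}\le3\rho_k$, in both cases $\mathbb E\,e^{2\omega_k\Xi}\le e^{12}$. By the Cauchy–Schwarz inequality,
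$$\mathbb E\,e^{\omega_kY}\le e^6\sum_{i\ge0}(2e^{-i})^{1/2}.$$

Following Loynes [10], define $m_k(u,t)$ as the upper limit of these solutions as the starting time tends to $-\infty$. It is finite and stationary. It solves (1), because the solution maps are continuous and nondecreasing. Since $\omega_k\sigma_k\le1$, the induction step is complete.

Finally, $\sum_k\Theta/\omega_k\le24\Theta S/\kappa\le1$. So (5) follows from the inequalities of Hölder and Jensen. ∎

## 5 Deficits in the virtual system

Write $x=-\eta$ for the deficits. The important feature of the next bound is that $\theta>\log d$.

**Proposition 5.1** (Joint deficits are rare). *In stationarity, $\mathbb E\,e^{w_0x_u}\le C$ and $\mathbb E\,e^{\theta(x_u+x_v)/2}\le C$ for all distinct $u,v$.*

**High-level proof idea.** A set whose members are further behind than all their outside partners receives every regular task that it can receive. Lemma 3.1(ii) then gives a restoring drift. If this fails, we either enlarge the set at a bounded cost or shrink it with a large gain. Large sets are covered by Lemma 4.3.

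*Proof.* Put $\Theta'=\delta w_0/(w_0-w_1)$. Take $J\ge3$ from Lemma 4.3 with $\omega=\max(\theta,\Theta')$, and assume $N_0>(\Delta+1)(J+1)$. Consider the following classes of functions:

- Class $\mathrm I_j$, for $1\le j\le J$: $\ \Phi_{u,B}=\exp(w_1x_u+\delta x_B)$, with $|B|=j$ and $u\notin B$.
- Class $0$: $\ \Phi_u=\exp(w_0x_u)$.
- Class $\mathrm{II}_j$, for $2\le j\le J$: $\ \Phi_A=\exp(\theta x_A)$, with $|A|=j$.

Order the classes as $\mathrm I_1<\dots<\mathrm I_J<0<\mathrm{II}_2<\dots<\mathrm{II}_J$.

Start from $\eta(0)=0$ and fix $T<\infty$. Let $M_s$ be the supremum of $\mathbb E\,\Phi(t)$ over $t\le T$ and over $\Phi$ in class $s$, and let $M=\max_sM_s$. These numbers are finite because the jump rates are bounded. We show that for every class $s$ and every $\zeta>0$,
$$M_s\le\zeta M+C_\zeta\Big(1+\max_{s'>s}M_{s'}\Big),\tag{7}$$
where $C_\zeta$ does not depend on $T$ or $N$.

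This suffices. Backward induction over the classes gives $\max_{s'\ge s}M_{s'}\le\zeta M+C'_\zeta$ for every $\zeta>0$. Taking $\zeta=\frac12$ gives $M\le C$, and Fatou's lemma finishes the proof.

For class $\mathrm{II}_J$, (7) is Lemma 4.3. For class $\mathrm I_J$, it follows from Lemma 4.3 and the convexity bound $\Phi_{u,B}\le\Phi_u+e^{\Theta'x_B}$.

For each remaining $\Phi$ we specify a set of *good* states on which $\mathcal G\Phi\le-c\Phi$. Since $\mathcal G\Phi\le C\Phi$ everywhere, Dynkin's formula then gives
$$\sup_{t\le T}\mathbb E\,\Phi(t)\le1+C\sup_{t\le T}\mathbb E[\Phi(t);\text{not good}].$$
It remains to bound $\Phi$ on the other states. Let $R$ be a large number.

*Class $\mathrm{II}_j$, $j<J$.* A state is good if every $v\in A$ has $x_v\ge1$, and $x_v>x_y$ for all its partners $y\notin A$. In such a state leaks can only reduce $\Phi_A$, and $A$ receives virtual arrivals at rate $j+(1-\beta)\partial A$. Therefore
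$$\frac{\mathcal G\Phi_A}{\Phi_A}\le j(1-e^{-\theta/j})\Big(e^{\theta/j}-1-\frac{(1-\beta)\partial A}{j}\Big)\le-c .$$
The last step uses $j\log(1+(1-\beta)\partial A/j)\ge(1-\beta)\theta^*>\theta$.

Now take a state that is not good. Suppose first that $x_v<x_A-R$ for some $v\in A$.

- If $j\ge3$, then $\Phi_A\le e^{-\theta R/J}\Phi_{A\setminus\{v\}}$.
- If $A=\{u,v\}$, then $\Phi_A\le e^{-(w_1-\delta)R}\Phi_{u,\{v\}}$.

Suppose instead that there is no such $v$. Then either $x_A\le R$, or some partner $y\notin A$ of a member of $A$ has $x_y\ge x_A-R$. Accordingly, $\Phi_A\le e^{\theta R}$ or $\Phi_A\le e^{\theta R}\Phi_{A\cup\{y\}}$.

*Class $0$.* A state is good if $x_u\ge1$ and $x_u>x_y$ for all partners $y$ of $u$. Then $\mathcal G\Phi_u\le\chi_\beta(w_0)\Phi_u$. In any other state,
$$\max\big(\Phi_u,e^{\theta x_u}\big)\le1+\sum_{y\text{ partner of }u}\Phi_{\{u,y\}} .\tag{8}$$

*Class $\mathrm I_j$, $j<J$.* A state is good if two conditions hold. First, it is good for $\Phi_u$. Second, every $v\in B$ has $x_v\ge1$, and $x_v>x_y$ for all its partners $y\notin B\cup\{u\}$.

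In a good state, $u$ receives virtual arrivals at rate $d_\beta$. The set $B$ receives every regular task whose list meets $B$ and misses $u$. These lists have total weight
$$j+1+\partial(B\cup\{u\})-d\ge j-(d-2).$$
Including control tasks, $B$ receives virtual arrivals at rate at least $j-(d-2)$. By (4),
$$\frac{\mathcal G\Phi_{u,B}}{\Phi_{u,B}}\le\chi_\beta(w_1)+j(e^{\delta/j}-1)-(j-d+2)(1-e^{-\delta/j})\le\chi_\beta(w_1)+(d-2)\delta+2\delta^2<0 .$$

If the first condition fails, we combine (8) with one of the following bounds.

- If $j\ge2$, then $\Phi_{u,B}\le e^{\theta x_u}+\Phi_B$ by convexity.
- If $B=\{v\}$ and $x_v<x_u+R$, then $\Phi_{u,B}\le e^{\delta R}e^{\theta x_u}$.
- If $B=\{v\}$ and $x_v\ge x_u+R$, then $\Phi_{u,B}\le e^{-(w_1-\delta)R}\Phi_{v,\{u\}}$.

If the second condition fails, the case distinction used for class $\mathrm{II}_j$ bounds $\Phi_{u,B}$ by one of
$$e^{-\delta R/J}\Phi_{u,B\setminus\{v\}},\qquad e^{\delta R}(1+\Phi_u),\qquad e^{\delta R}\Phi_{u,B\cup\{y\}} .$$
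The first alternative arises only when $j\ge2$.

For each $\Phi$, the number of functions appearing in these bounds is at most a constant depending on $J$ and $\Delta$. Each of them is a constant, belongs to a later class, or has a coefficient that tends to zero as $R\to\infty$. This proves (7). ∎

## 6 Control of the debts

**Proposition 6.1.** *Suppose that $\beta$ is sufficiently small in terms of $\Delta$ and $\Theta$. Suppose also that $1/K$ and $S$ are sufficiently small in terms of $\Delta$, $\Theta$ and $\beta$. Then $\sup_{t\ge0}\mathbb E\,e^{\Theta b_{uv}(t)}\le C$ for all partners $u,v$.*

*Proof.* We first control the periods of exposure. Suppose that $g_w\ge1$, and let $y$ be a partner attaining the minimum in $g_w$. The difference $\eta_y-\eta_w$ decreases at rate at least $d_\beta+1$. Since $y$ loses to $w$ all regular tasks that they share, the difference increases at rate at most
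$$d_\beta-(1-\beta)r_0+1+2\gamma\le d_\beta+1-r_0/4 .$$

In every state $g_w\le\eta_y-\eta_w$, with equality in the current one. Hence there are $\vartheta\in(0,\frac12]$ and $c_1>0$ such that $\mathcal Ge^{\vartheta g_w}\le-c_1e^{\vartheta g_w}$ whenever $g_w\ge1$. When $g_w\le0$, both $e^{\vartheta g_w}$ and its drift are bounded.

Let $\Gamma$ consist of $u$ and its partners, and put $h=1+\sum_{w\in\Gamma}e^{\vartheta(g_w-K)}$. Then
$$\mathcal Gh\le-c_1(h-1)+C_1e^{-\vartheta K}.\tag{9}$$
Here $\vartheta$, $c_1$ and $C_1$ depend only on $\Delta$, and not on $\beta$, $K$ or $S$. In particular, the stationary mean of $h$ is bounded.

Next we bound the flows. By transitivity, $\sum_w\sum_{v'}\pi_k(w;u,v')$ equals the mean path length, which is at most $2^k$. So (2) increases $b_{uv}$ at a conditional mean rate of at most
$$\sum_k2^{k+1}\rho_{k-1}=4S,$$
and its jumps are at most one. Rule 1 increases $b_{uv}$ at rate at most $\beta d$, and only while $u$ is exposed. Rule 2 decreases it at rate at least $\beta r_0$ while $b_{uv}\ge1$ and no server in $\Gamma$ is exposed.

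Let $\mathcal E$ be the event that some server in $\Gamma$ is exposed, and let $U=e^{\Theta b_{uv}}h$. Every event changes $h$ by a factor in $[\frac12,2]$, and $h\ge2$ on $\mathcal E$. From (9),
$$\frac{\mathcal GU}{U}\le C_1e^{-\vartheta K}+8e^\Theta S+\Big(2\beta de^\Theta-\frac{c_1}2\Big)\mathbf 1_{\mathcal E}-\frac{\beta r_0}{4}\mathbf 1_{\mathcal E^c\cap\{b_{uv}\ge1\}} .$$

Require $2\beta de^\Theta\le c_1/4$, and then $C_1e^{-\vartheta K}+8e^\Theta S\le\min(c_1,\beta r_0)/8$. On $\mathcal E^c\cap\{b_{uv}<1\}$ the function $U$ is bounded. Therefore $\mathcal GU\le-cU+C$ everywhere. Since $\mathbb E\,U(0)=\mathbb E\,h\le C$, the claim follows. ∎

## 7 Proof of Theorem 2.2

Let $\xi_u=X_u-\bar X$.

**Lemma 7.1** (Maximal inequality). *For $t,\ell\ge0$ and $y\ge1$,*
$$\mathbb P\Big(\sup_{t\le s\le t+\ell}d^{-\xi_u(s)}>y\Big)\le Cy^{-1/8}+C\ell/y .$$

*Proof.* Put $Z=d^{-\xi_u}$. The debts cancel in $\bar X$, so (3) gives
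$$-\xi_u\le x_u+Y,\qquad Y=|\bar\eta|+\sum_k|m_k(u)|+\sum_k|\bar m_k|+\sum_vb_{vu}.$$
Regard each of the two sums over $k$ as one term. Then $Y$ has at most $\Delta^2+3$ terms. By Lemma 4.3, (5) and Proposition 6.1, each has a bounded exponential moment of order $\Theta$. Hence $\mathbb E\,d^{qY}\le C$ at all times, where $q=\theta/(\theta-\log d)$.

If $u$ is not exposed, then $x_u\le(x_u+x_v)/2+K$ for some partner $v$. The exponents $\theta/\log d$ and $q$ are conjugate, and $w_0\ge\frac12\log d$. Proposition 5.1 and Hölder's inequality therefore give, at all times,
$$\mathbb E[Z;\ u\text{ not exposed}]\le C,\qquad\mathbb E\,Z^{1/4}\le C.\tag{10}$$

If $u$ is exposed, it receives tasks at rate exactly $d$. With $\omega=\log d$ and $\omega'=\omega(1-1/N)$,
$$\frac{\mathcal GZ}{Z}=(e^{\omega'}-1)(1-de^{-\omega'})+(N-1)\Big(2\cosh\frac\omega N-2\Big)-(d-1)(e^{\omega/N}-1).$$
The first term is nonpositive. The other two sum to at most $\frac\omega N\big(\omega\cosh\frac\omega N-(d-1)\big)$, which is negative for $N\ge N_0$. Thus
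$$\mathcal GZ\le CZ\,\mathbf 1\{u\text{ not exposed}\}.$$

Stop at the first time after $t$ at which $Z$ exceeds $y$. Dynkin's formula and (10) bound the probability in the lemma by
$$\mathbb P\big(Z(t)>\sqrt y\big)+\frac{\sqrt y+C\ell}{y}\le Cy^{-1/8}+\frac{C\ell}y .\qquad∎$$

*Proof of Theorem 2.2.* Let $\mathsf A_u$, $\mathsf D_u$ and $\mathsf T_u$ count all tasks assigned to $u$, the dummy tasks among them, and the ticks at $u$. The real queue is the reflection of its net input:
$$Q_u(t)=\sup_{0\le s\le t}\big[X_u(s,t)-\mathsf D_u(s,t)\big].$$
Since $X_u(s,t)=\mathsf A_u(s,t)-\mathsf T_u(s,t)$, the expression in brackets equals
$$\Big[\big(1-\tfrac\varepsilon2\big)X_u(s,t)-\tfrac\varepsilon4(t-s)\Big]+\Big[\tfrac\varepsilon2\mathsf A_u(s,t)-\mathsf D_u(s,t)\Big]+\tfrac\varepsilon4\Big[t-s-2\mathsf T_u(s,t)\Big].\tag{11}$$

We use the following fact, with time running backwards from $t$. If $Y(0)=0$ and $e^{\omega Y}$ is a supermartingale, then $\mathbb E\sup Y\le1/\omega$.

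The assignments ignore the dummy labels. So the second bracket in (11) is a random walk with steps $\varepsilon/2-\mathrm{Bernoulli}(\varepsilon)$, and $\omega=1$ applies. For the third bracket, $\omega=\frac12$ applies. These two terms contribute at most $2$ to $\mathbb E\,Q_u(t)$.

The first bracket is at most the positive part of $X_u(s,t)-\frac\varepsilon4(t-s)$. Its supremum is therefore at most
$$\xi_u(t)+\sup_{s\le t}\Big[\bar X(s,t)-\tfrac\varepsilon8(t-s)\Big]+\sup_{s\le t}\Big[-\xi_u(s)-\tfrac\varepsilon8(t-s)\Big].$$

The first term averages to zero over $u$. The process $\bar X$ jumps by $\pm1/N$, each at rate $N$. Taking $\omega=N\varepsilon/16$ bounds the mean of the second term by $16/(N\varepsilon)$.

For the third term, divide $[0,t]$ into windows of length at most $\ell=8/\varepsilon$, counted backwards from $t$. On window $i\ge0$ we have $\frac\varepsilon8(t-s)\ge i$. By Lemma 7.1, for $y\ge0$ the third term exceeds $\log_d\ell+y$ with probability at most
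$$C\sum_{i\ge0}d^{-(y+i)/8}\le Cd^{-y/8}.$$
Its mean is therefore at most $\log_d(1/\varepsilon)+C$. Averaging over $u$ proves the upper bound. The last assertion of the theorem follows by combining it with Proposition 2.1. ∎

## 8 Lower bounds

### 8.1 Proof of Proposition 2.1

Fix a policy with finite cost $q$. Let $\mu_u(t)$ be the intensity at which it assigns tasks to $u$. Always $0\le\mu_u\le d$ and $\sum_u\mu_u=\lambda N$.

Let $L$ be the combinatorial Laplacian of $G$. A task moves across at most one edge, so for every $g\in\mathbb R^V$,
$$\Big|\sum_u(\mu_u-\lambda)g_u\Big|\le\sum_v\max_{u\sim v}|g_u-g_v|\le\sqrt{2N}\,\|\sqrt L\,g\|_2.\tag{12}$$

Along times realizing the lower limit in the cost, the time-averaged laws of $(Q,\mu)$ are tight. From now on $\mathbb E$ refers to a limit point. It satisfies $\mathbb E\,\bar Q\le q$, the above constraints on $\mu$, and
$$\mathbb E\sum_u\Big[\mu_u\big(F(Q+e_u)-F(Q)\big)+\mathbf 1\{Q_u>0\}\big(F(Q-e_u)-F(Q)\big)\Big]=0\tag{13}$$
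for every finitely supported $F$.

The identity extends to all Lipschitz $F$. Indeed, multiply $F$ by $\min\{1,(2-\|Q\|_1/n)^+\}$. The increments of the product are bounded uniformly in $n$, so dominated convergence applies.

Taking $F=\sum_uQ_u$ gives $\sum_u\mathbb P(Q_u=0)=\varepsilon N$. Taking $F=\mathbf 1\{Q_u>k\}$ gives the usual level-crossing bound $\mathbb P(Q_u=k+1)\le d\,\mathbb P(Q_u=k)$. With $k^*=\log_d(1/\varepsilon)$, it follows that
$$\frac1N\sum_u\mathbb E(k^*-Q_u)^+\le\sum_{0\le k<k^*}(k^*-k)\,d^{k-k^*}\le\sum_{j\ge0}(j+1)2^{-j}=4.\tag{14}$$
Hence $q\ge k^*-4$. ∎

### 8.2 Proof of Theorem 2.3

The matrices $P_t=e^{-t\sqrt L}$ are symmetric and stochastic, being mixtures of the heat kernels $e^{-sL}$. By transitivity,
$$\psi(t):=\frac1N\operatorname{tr}e^{-2t\sqrt L}=\sum_wP_t(v,w)^2\qquad\text{for every }v .$$

The next lemma compares the noise that enters on all length scales with the flow available to remove it. Its proof adapts a square-function argument from Littlewood–Paley theory [18].

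**Lemma 8.1.** *If $\varepsilon=1/N$, every policy has cost*
$$q\ge\log_dN-9+\frac1{1920}\int_0^N\psi(t)\,dt .$$

*Proof.* Put $B=q-k^*+9\ge5$. By (14), $\sum_u\mathbb E|Q_u-k^*|\le BN$.

Let $\phi(y)=\sqrt{B^2+y^2}$. Then $|\phi'|\le1$ and $0<\phi''\le1/B$, and $\phi''\ge1/(32B)$ on $[-3B,3B]$. Define
$$y_t=P_t(Q-k^*),\qquad\Psi(t)=\sum_v\phi(y_t(v)),\qquad f_t=\phi'(y_t),\qquad g=\int_0^NP_tf_t\,dt .$$
We apply (13) to the convex Lipschitz function $F(Q)=\int_0^N\Psi(t)\,dt$, whose gradient is $g$.

*Second-order terms.* By Taylor's formula, those coming from arrivals are nonnegative. Those coming from services sum to at least
$$\frac1{64B}\int_0^N\sum_{v,w}\mathbf 1\{Q_w>0\}\,\mathbf 1\{|y_t(v)|\le2B\}\,P_t(v,w)^2\,dt .$$
Markov's inequality gives $\sum_v\mathbb P(|y_t(v)|>2B)\le N/2$. Also $\sum_w\mathbb P(Q_w=0)=1\le N/3$. The mean of the last display is therefore at least $\frac N{384B}\int_0^N\psi$.

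*First-order terms.* These equal
$$\sum_w(\mu_w-\lambda)g_w+\sum_w\big(\mathbf 1\{Q_w=0\}-\varepsilon\big)g_w .$$
Since $|g_w|\le N$, equations (12) and (13) yield
$$\frac N{384B}\int_0^N\psi(t)\,dt\le\sqrt{2N}\,\mathbb E\|\sqrt L\,g\|_2+2N.\tag{15}$$

*The gradient.* We have $\partial_t^2y_t=Ly_t$. Together with $\phi''\le1/B$, this gives
$$\Psi''(t)=\sum_v\phi''(y_t(v))(\partial_ty_t(v))^2+\langle f_t,Ly_t\rangle\ge B\big(\|\partial_tf_t\|_2^2+\|\sqrt L\,f_t\|_2^2\big).$$
The function $\Psi$ is convex and bounded on $[0,\infty)$, so it is nonincreasing. It is also nonnegative, so $\int_0^Nt\Psi''(t)\,dt\le\Psi(0)$. As $\mathbb E\,\Psi(0)\le2BN$, we conclude that
$$\mathbb E\int_0^Nt\,\|(\sqrt L-\partial_t)f_t\|_2^2\,dt\le4N .$$

Integration by parts gives
$$\sqrt L\,g=N\sqrt L\,P_Nf_N+\int_0^Nt\sqrt L\,P_t(\sqrt L-\partial_t)f_t\,dt .$$
The first term has norm at most $\|f_N\|_2\le\sqrt N$. For the second, apply the Cauchy–Schwarz inequality in each eigenspace, using $\int_0^\infty ts^2e^{-2ts}\,dt\le\frac14$ for $s\ge0$. Its mean norm is then at most $\frac12\sqrt{4N}$.

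Hence $\mathbb E\|\sqrt L\,g\|_2\le2\sqrt N$, and the right side of (15) is at most $5N$. ∎

*Proof of Theorem 2.3.* If $D<N/\log N$, the claim follows from Proposition 2.1. Assume otherwise, and let $n$ be an integer with $W\le n\le D$.

Balls of radius $2n$ centered $4n+1$ apart on a geodesic of length $D$ are disjoint. Hence $\operatorname{vol}(2n)\le5nW$. On the other hand, Lemma 3.1(i) gives $\operatorname{vol}(n)\ge\kappa nW$.

Choose at least $D/(4n)$ points $v_i$ on this geodesic, spaced $4n$ apart. The functions $(2n-\operatorname{dist}(v_i,\cdot))^+$ have disjoint supports, and no edge joins two of the supports. Each function has Rayleigh quotient at most
$$\frac{\Delta\operatorname{vol}(2n)}{n^2\operatorname{vol}(n)}\le\frac{5\Delta}{\kappa n^2}.$$
By the min–max principle, $\sqrt L$ has at least $D/(4n)$ eigenvalues in $[0,C/n]$.

Taking $n=\lceil t\rceil$ shows that $\psi(t)\ge c/(Wt)$ for $W\le t\le D$. Therefore
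$$\int_0^N\psi(t)\,dt\ge\frac cW\log\frac DW\ge\frac{cD}{N}\log\frac{N}{\log^2N}\ge\frac{cD\log N}{2N}-C .$$
Lemma 8.1 completes the proof. ∎

## 9 Conclusion

On bounded-degree vertex-transitive networks with $D\le c_0N/\log^2N$, the topology affects the optimal mean queue length by at most an additive constant, at all loads up to $1-1/N$. Only nearly one-dimensional networks lose more.

The policy we constructed uses non-local information, and its constants are large. Our results do not determine the heavy-traffic behavior of plain JSQ($d$) on a grid. They also leave open the diameters between $N/\log^2N$ and $N/\log N$. Finally, transitivity is used to identify the mean output of the cascade and to bound its congestion, so irregular spatial networks would need further arguments.
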